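\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pair correlation from the ratios conjecture]
{Pair correlation from the ratios conjecture: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrey and Snaith deduced from the Riemann Hypothesis and the ratios
conjecture the full Bogomolny--Keating formula for the pair
correlation of the zeros of the zeta-function, with a square-root
error term. We give a simpler proof of their theorem. Squaring the
partial fraction expansion of $\zeta'/\zeta$ gives the pair
correlation for a Poisson kernel of complex width, and Cauchy's
formula writes a general test function as an integral of these
kernels.
\end{abstract}

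\maketitle

\tableofcontents

\section{Introduction}

The differences between zeros of the Riemann zeta-function, measured
in units of the mean spacing, are expected to be distributed like
those between eigenvalues of a large random unitary matrix. This is
the conjecture of Montgomery \cite{Mon}. The primes are invisible in
the limiting law, but they affect the distribution at any finite
height. Bogomolny and Keating \cite{BK} found, heuristically, a
formula which accounts for their effect.

Farmer \cite{F1} noticed that the limiting law follows from a
conjectured mean value for a ratio of zeta-functions. Conrey, Farmer
and Zirnbauer \cite{CFZ} refined that mean value to include all lower
order terms, and Conrey and Snaith \cite{CS} drew a series of
consequences from the refinement. We are concerned with the one we
regard as their main theorem, \cite[Theorem 4.1]{CS}: the ratios
conjecture implies the Bogomolny--Keating formula, with error
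$O(T^{1/2+\epsilon})$ for the zeros up to height $T$. Their results on
one-level densities, mollifiers and discrete moments are separate
applications, which we do not treat.

The proof in \cite{CS}, which is also the model for the later papers
\cite{CS3,CSn}, surrounds the zeros by two rectangles, one for each
zero of the pair. The horizontal sides, which pass between zeros, have
to be discarded, and four double integrals remain. Three of these are
transformed by the functional equation and a change of variables,
after which their ranges of integration must be adjusted.

We replace all of this by the expansion of one square. The sum of the
Poisson kernel $2a/(a^2+(t-\gamma)^2)$ over the ordinates $\gamma$ is
essentially
\[
\log\frac t{2\pi}+\frac{\zeta'}{\zeta}(\tfrac12+a+it)
+\frac{\zeta'}{\zeta}(\tfrac12+a-it),
\]
and the integral of its square is a sum over pairs of zeros. For real
$a$ this is the method of Goldston, Gonek and Montgomery \cite{GGM}.
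Our observation is that one should let $a$ run along a vertical line,
still taking the square and not the squared modulus. As a function of
$a$ the Poisson kernel is the Cauchy kernel for even functions, so a
single integration produces the general test function, with the main
term already in the required form.

In Section \ref{sect:ratios} we state the ratios conjecture and
differentiate it. Section \ref{sect:poisson}, which does not use the
conjecture, contains the squaring argument. In Section
\ref{sect:pair} we integrate and arrive at the theorem of Conrey and
Snaith, Theorem \ref{theo:pair}. These three sections form the whole
proof, and quote only textbook facts about $\zeta$. Section
\ref{sect:conn} gives the sources of the ideas and discusses the
hypothesis on the test function.

As in \cite{CS}, the Riemann Hypothesis is a standing assumption. The
zeros $\frac12+i\gamma$ are counted with multiplicity, $T$ is large,
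and
\[
s=\tfrac12+it,\qquad F=\frac{\zeta'}{\zeta},\qquad
\ell=\ell(t)=\log\frac t{2\pi},\qquad L=\log T,\qquad H=\sqrt T .
\]
A number $c$ with $0<c\le\frac14$ is fixed. Implied constants may
depend on $c$, on $\epsilon$ and on the test function.

\section{The ratios conjecture}\label{sect:ratios}

Given shifts $\alpha,\beta,\alpha',\beta'$ and a prime $p$, put
$q=p^{-1-\alpha'-\beta'}$, $u=p^{-1-\alpha-\beta'}$ and
$v=p^{-1-\alpha'-\beta}$, and let
\begin{equation}\label{eq:Z}
Z(\alpha,\beta,\alpha',\beta')=
\frac{\zeta(1+\alpha+\beta)\zeta(1+\alpha'+\beta')}
{\zeta(1+\alpha+\beta')\zeta(1+\alpha'+\beta)}
\prod_p\frac{(1-q)(1-u-v+q)}{(1-u)(1-v)} .
\end{equation}
The factor at $p$ equals $1-\frac{(q-u)(q-v)}{(1-u)(1-v)}$, so the
product is holomorphic when all four shifts have real part greater
than $-\frac14$. Our hypothesis is Conjecture 2.1 of \cite{CS}.

\begin{conjecture}[Conrey, Farmer and Zirnbauer \cite{CFZ}]
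\label{conj:ratios}
We have
\begin{multline}\label{eq:ratios}
\int_0^T\frac{\zeta(s+\alpha)\zeta(1-s+\beta)}
{\zeta(s+\alpha')\zeta(1-s+\beta')}\,dt\\
=\int_0^T\Big(Z(\alpha,\beta,\alpha',\beta')
+\Big(\frac t{2\pi}\Big)^{-\alpha-\beta}
Z(-\beta,-\alpha,\alpha',\beta')\Big)dt+O(T^{1/2+\epsilon}),
\end{multline}
uniformly for shifts with $|\Re\alpha|,|\Re\beta|<\frac14$, with
$1/\log T\ll\Re\alpha',\Re\beta'<\frac14$, and with imaginary parts
$\ll T^{1-\epsilon}$.
\end{conjecture}

The arithmetic part of the pair correlation is the function
\begin{equation}\label{eq:g}
g(\eta,t)=F'(1+\eta)-B(\eta)
+\Big(\frac t{2\pi}\Big)^{-\eta}\zeta(1-\eta)\zeta(1+\eta)A(\eta),
\end{equation}
where
\begin{align}
A(\eta)&=\prod_p\frac{(1-p^{-1-\eta})(1-2p^{-1}+p^{-1-\eta})}
{(1-p^{-1})^2}
=\prod_p\Big(1-\frac{(1-p^{-\eta})^2}{(p-1)^2}\Big),\label{eq:A}\\
B(\eta)&=\sum_p\Big(\frac{\log p}{p^{1+\eta}-1}\Big)^2.\label{eq:B}
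\end{align}
Both $A$ and $B$ are holomorphic for $\Re\eta>-\frac12$ and bounded
for $\Re\eta\ge0$, and $A(\eta)=1+O(|\eta|^2)$ near $0$. The
conjecture is used only through the next statement.

\begin{theorem}\label{theo:deriv}
Assume Conjecture \ref{conj:ratios}. If $\Re\eta=c$, $|\eta|\le H$ and
$a=\eta/2$, then
\[
\int_0^TF(s+a)F(1-s+a)\,dt=\int_0^Tg(\eta,t)\,dt+O(T^{1/2+\epsilon}).
\]
\end{theorem}

To prove this, take $\alpha'=\beta'=a$, $\alpha=a+x$ and $\beta=a+y$,
with $|x|,|y|\le c/4$. Both integrals in (\ref{eq:ratios}) are
holomorphic in $x$ and $y$, so by Cauchy's estimate their Taylor
coefficients of $xy$ differ by $O(T^{1/2+\epsilon})$. On the left this
coefficient is the integral in the theorem. On the right, inserting
the Euler products of the zeta-functions in (\ref{eq:Z}) gives
\[
Z(a+x,a+y,a,a)
=\prod_p\Big(1+\frac{(1-p^{-x})(1-p^{-y})}{p^{1+\eta}-p^{-x-y}}\Big),
\]
in which the coefficient of $xy$ is
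\[
\sum_p\frac{\log^2p}{p^{1+\eta}-1}
=\sum_p\frac{p^{1+\eta}\log^2p}{(p^{1+\eta}-1)^2}-B(\eta)
=F'(1+\eta)-B(\eta).
\]
The second term of (\ref{eq:ratios}) contains the factor
$1/(\zeta(1-x)\zeta(1-y))=xy(1+\cdots)$. Its coefficient of $xy$ is
therefore found by setting $x=y=0$ in the other factors. Then
$u=v=1/p$, and we obtain the last term of (\ref{eq:g}). This proves
the theorem.

\section{Poisson kernels of complex width}\label{sect:poisson}

\subsection{Classical estimates}
We use the following facts from \cite{T}. An interval $[t,t+1]$
contains $O(\log(|t|+2))$ ordinates (Theorem 9.2). For $\Re z\ge\frac34$
and $|z-1|\ge1$ we have $\zeta(z)\ll|z|^{1/2}$ (\S5.1). On the Riemann
Hypothesis,
\begin{equation}\label{eq:Fbound}
F(z)\ll2^{-\Re z}\log(|\Im z|+2)\qquad
(\Re z\ge\tfrac12+\tfrac c2,\ |z-1|\ge\tfrac14),
\end{equation}
by Theorem 9.6(A) when $\Re z\le2$ and by the Dirichlet series
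otherwise. Finally, Hadamard's product (\S2.12) and Stirling's formula
give
\begin{equation}\label{eq:hadamard}
\sum_\gamma\frac1{z-\frac12-i\gamma}
=F(z)+\frac12\log\frac z{2\pi}+O\Big(\frac1{|z|}\Big)\qquad
(\Re z>\tfrac12,\ |z|\ge2),
\end{equation}
where the terms $\gamma$ and $-\gamma$ are taken together.

\subsection{The square}
For $\Re a>0$ and real $x$ let
\[
k_a(x)=\frac{2a}{a^2+x^2}=\frac1{a+ix}+\frac1{a-ix}
=\int_{-\infty}^\infty e^{-a|y|-ixy}\,dy .
\]
Our aim in this section is to evaluate
\[
K(\eta)=\sum_{0<\gamma,\gamma'\le T}k_\eta(\gamma-\gamma').
\]
Grouping the ordinates into unit intervals and summing a harmonic
series, we have the trivial bound
\begin{equation}\label{eq:trivial}
\sum_{0<\gamma\le T}|k_a(t-\gamma)|\ll L^2\qquad
(\Re a\ge\tfrac c2,\ t\in\mathbb R).
\end{equation}

Now let $\Re\eta=c$, $|\eta|\le H$ and $a=\eta/2$, and put
\[
V(t)=\sum_{0<\gamma\le T}k_a(t-\gamma),\qquad
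F_\pm(t)=F(\tfrac12+a\pm it).
\]
The Fourier integral for $k_a$ shows that $k_a*k_a=2\pi k_{2a}$. Since
$k_a$ is even, it follows that
\begin{equation}\label{eq:exact}
2\pi K(\eta)=\int_{-\infty}^\infty V(t)^2\,dt .
\end{equation}
On the other hand, the points $z=\frac12+a\pm it$ have product
$t^2+(\frac12+a)^2$, so on adding (\ref{eq:hadamard}) at these two
points we get
\begin{equation}\label{eq:full}
\sum_\gamma k_a(t-\gamma)=\ell+F_++F_-+O(H/t)\qquad(t\ge H).
\end{equation}

To compare this complete sum with $V$, let $d=\min(|t|,|T-t|)$ and
suppose that $d\ge H$. As $|a|\le H/2$, we have $k_a(x)\ll H/x^2$ for
$|x|\ge H$. If $t\in[0,T]$, every ordinate omitted from $V$ is at
distance at least $d$ from $t$. If $t\notin[0,T]$, the same is true of
every ordinate included in $V$. Summing over unit intervals again, we
find that
\[
V(t)=\begin{cases}
\ell+F_++F_-+O(HL/d)&\text{if }H\le t\le T-H,\\
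O(HL/d)&\text{if }t\le-H\text{ or }t\ge T+H.
\end{cases}
\]
In the first case $\ell$ and $F_\pm$ are $O(L)$, so these error terms
contribute $O(HL^3)$ to (\ref{eq:exact}). The remaining $t$ form a set
of measure $4H$, on which we use (\ref{eq:trivial}). Hence
\begin{equation}\label{eq:square}
2\pi K(\eta)=\int_H^{T-H}(\ell+F_++F_-)^2\,dt+O(HL^4).
\end{equation}

The integrand is
\[
\ell^2+2F_+F_-+F_+(2\ell+F_+)+F_-(2\ell+F_-).
\]
By (\ref{eq:Fbound}), the term $F_\pm(2\ell+F_\pm)$ is holomorphic and
$\ll2^{-|\Im t|}\log^2(T+|\Im t|)$ in the half-strip
$H\le\Re t\le T-H$, $\pm\Im t\le0$. By Cauchy's theorem its integral
along the base equals the integral along the two infinite sides, which
is $O(L^2)$. Only $\ell^2+2F_+F_-$ is left, and extending its integral
to $[0,T]$ costs $O(HL^2)$. We have proved the following.

\begin{theorem}\label{theo:poisson}
On the Riemann Hypothesis alone, if $\Re\eta=c$, $|\eta|\le H$ and
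$a=\eta/2$, then
\[
2\pi K(\eta)=\int_0^T\Big(\log^2\frac t{2\pi}
+2F(s+a)F(1-s+a)\Big)dt+O(T^{1/2}\log^4T).
\]
\end{theorem}

\section{Pair-correlation}\label{sect:pair}

Let the test function satisfy
\begin{equation}\label{eq:f}
f\text{ is even and holomorphic, and }f(z)\ll\frac1{1+|z|^2},
\text{ in the strip }|\Im z|\le c.
\end{equation}
Here $c$ may be as small as we please. For real $x$, the function
$f(i\eta)k_\eta(x)$ is odd in $\eta$, and its residues at
$\eta=\pm ix$ add up to $2f(x)$. Integrating it up the line
$\Re\eta=c$, denoted by $(c)$, and down the line $\Re\eta=-c$, we
obtain
\[
f(x)=\frac1{2\pi i}\int_{(c)}f(i\eta)k_\eta(x)\,d\eta .
\]
Consequently
\begin{equation}\label{eq:S}
S_T(f):=\sum_{0<\gamma,\gamma'\le T}f(\gamma-\gamma')
=\frac1{2\pi i}\int_{(c)}f(i\eta)K(\eta)\,d\eta .
\end{equation}

For $|\eta|\le H$ on this line, Theorems \ref{theo:deriv} and
\ref{theo:poisson} say that $2\pi K(\eta)=M(\eta)+O(T^{1/2+\epsilon})$,
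where
\begin{align*}
M(\eta)&=\int_0^T\big(\ell^2+2g(\eta,t)\big)\,dt\\
&=\int_0^T\ell^2\,dt+2T\Big(F'(1+\eta)-B(\eta)
+\Big(\frac T{2\pi}\Big)^{-\eta}
\frac{\zeta(1-\eta)\zeta(1+\eta)}{1-\eta}A(\eta)\Big).
\end{align*}
For $|\eta|>H$ trivial bounds suffice. We have $K(\eta)\ll TL^3$ by
(\ref{eq:trivial}), and
\begin{equation}\label{eq:Mbound}
M(\eta)\ll T(L^2+\log|\eta|)\qquad(0\le\Re\eta\le c,\ |\eta|\ge1),
\end{equation}
because $\zeta(1\pm\eta)\ll|\eta|^{1/2}$, while
$F'(1+\eta)\ll\log(|\eta|+2)$ by (\ref{eq:Fbound}) and Cauchy's
estimate. So the range $|\eta|>H$ contributes $O(TL^3/H)$ to the
integral in (\ref{eq:S}), whether it is taken with $K$ or with $M$.
Thus
\begin{equation}\label{eq:SM}
S_T(f)=\frac1{(2\pi)^2i}\int_{(c)}f(i\eta)M(\eta)\,d\eta
+O(T^{1/2+\epsilon}).
\end{equation}

It remains to write this as an integral over real arguments of $f$.
The only singularity of $M$ in $0\le\Re\eta\le c$ is at $0$. Near that
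point $F'(1+\eta)=\eta^{-2}+O(1)$ and
$\zeta(1-\eta)\zeta(1+\eta)A(\eta)=-\eta^{-2}+O(1)$, so $M$ has a
simple pole with residue $2T(\ell(T)-1)=2\int_0^T\ell\,dt$. By
(\ref{eq:Mbound}) we may move the path to the axis $\eta=ir$,
collecting half of the residue:
\[
\frac1i\int_{(c)}f(i\eta)M(\eta)\,d\eta
=2\pi f(0)\int_0^T\ell\,dt
+\mathrm{p.v.}\int_{-\infty}^\infty f(r)M(ir)\,dr .
\]
The range $|r|>T$ contributes $O(L^2)$, again by (\ref{eq:Mbound}).
The same expansions at $0$ give $g(ir,t)=\ell/(ir)+O(1+\ell^2)$ for
$-1\le r\le1$. The odd term $\ell/(ir)$ cancels in a principal value,
so Fubini's theorem lets us exchange the integrations in $r$ and $t$.
This completes the proof of the main theorem.

\begin{theorem}[{Conrey and Snaith \cite[Theorem 4.1]{CS}}]
\label{theo:pair}
Assume the Riemann Hypothesis and Conjecture \ref{conj:ratios}, and
let $f$ satisfy (\ref{eq:f}). Then
\begin{align*}
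\sum_{0<\gamma,\gamma'\le T}f(\gamma-\gamma')
&=\frac1{(2\pi)^2}\int_0^T\bigg(2\pi f(0)\log\frac t{2\pi}
+\int_{-T}^Tf(r)\bigg(\log^2\frac t{2\pi}\\
&\qquad+2\Big(\Big(\frac{\zeta'}{\zeta}\Big)'(1+ir)
+\Big(\frac t{2\pi}\Big)^{-ir}\zeta(1-ir)\zeta(1+ir)A(ir)\\
&\qquad\qquad-B(ir)\Big)\bigg)\,dr\bigg)\,dt+O(T^{1/2+\epsilon}),
\end{align*}
where $A$ and $B$ are given by (\ref{eq:A}) and (\ref{eq:B}), and the
principal value is taken at $r=0$.
\end{theorem}

\begin{remark}
The proof calls on Conjecture \ref{conj:ratios} only when the two
shifts in the denominator are equal, with one fixed real part and with
imaginary part at most $\sqrt T$ in size.
\end{remark}

\section{Further connections with the literature}\label{sect:conn}

\subsection{Mean values of the logarithmic derivative}
Theorem \ref{theo:deriv} is a special case of
\cite[Theorem 2.5]{CS}, and the idea of obtaining it by
differentiation is taken from there. So is the final passage from
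(\ref{eq:SM}) to a principal value. The second form of the product
(\ref{eq:A}) can be found in Rodgers \cite{R}, who proves the
Bogomolny--Keating formula on the Riemann Hypothesis alone for a class
of band-limited test functions. Gou, Wang and Xu \cite{GWX} carry out
the same differentiation, and use the ratios conjecture with shifts of
height up to $\sqrt T$, in their work on prime pairs and primes in
short intervals.

For real $a$ of size about $1/\log T$, the relation between the mean
square of $\zeta'/\zeta$ and a Poisson kernel summed over pairs of
zeros is due to Goldston, Gonek and Montgomery \cite{GGM}. Section
\ref{sect:poisson} adapts their method, in the form presented by
Farmer \cite[Section 4]{F2}. The exchange of a cut-off in $t$ for a
cut-off in $\gamma$ goes back to Montgomery \cite{Mon}. Farmer, Gonek,
Lee and Lester \cite{FGLL} relate products of several shifted
logarithmic derivatives to higher correlations. What we have added is
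the use of this method along a vertical line of widths, together with
the exact inversion (\ref{eq:S}), which preserves the lower order
terms and the error term.

\subsection{The class of test functions}
In \cite[(3.1)]{CS} the function $f$ is even, real on the real axis
and holomorphic for $|\Im z|<2$. Its decay is written as
$f(x)\ll1/(1+x^2)$, and the proofs there apply this bound on lines
parallel to the real axis. Condition (\ref{eq:f}) makes that usage
explicit, and asks for it only in an arbitrarily thin strip.

Decay on the real axis is in fact enough, provided that $f$ has at
most polynomial growth in some strip around it. In that case the
Phragm\'en--Lindel\"of principle gives
$f(z)\ll(1+|z|)^{-2+\epsilon}$ for $|\Im z|\le c$, once $c$ is small
in terms of $\epsilon$. Section \ref{sect:pair} then applies as
written, with an extra factor $T^\epsilon$ in the estimates for
$|\eta|>H$ and $|r|>T$.

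With no control at all off the axis the conclusion would be false, so
some such reading of \cite{CS} is forced. For completeness we give an
example, under the two assumptions of Theorem \ref{theo:pair}. Let
$P_T(f)$ denote the main term of that theorem. On even functions, $P_T$
is a point mass at $0$ plus a bounded density on $[-T,T]$. We define
successively
\[
f_n(z)=n^{-4}\sum_{b\in D_n}e^{-\lambda_n(z-b)^2},
\]
where $D_n$ is the set of differences $\gamma-\gamma'$ with
$0<\gamma,\gamma'\le T_n$ and $n\le|\gamma-\gamma'|\le n+1$. The gaps
between consecutive ordinates tend to zero \cite[Theorem 9.12]{T}, so
there are at least $T_n$ such pairs when $T_n$ is large. Then
$S_{T_n}(f_n)\ge n^{-4}T_n$ for every $\lambda_n>0$. Theorem
\ref{theo:pair} applies to $h=f_1+\dots+f_{n-1}$, so we can also take
$T_n\ge n$ large enough that
\[
n^{-4}T_n+S_{T_n}(h)-P_{T_n}(h)\ge T_n^{3/4}+1.
\]
Next take $\lambda_n$ so large that $|f_n(z)|\le2^{-n}$ for
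$|z|\le n/3$, that $(1+x^2)f_n(x)\le6n^{-2}$ for real $x$, and that
$|P_{T_j}(f_n)|\le2^{-n}$ for $j\le n$. The sum $f=\sum f_n$ is even
and entire, and on the real axis it is real and $\ll1/(1+x^2)$. Since
every $f_n$ is nonnegative there, $S_{T_n}(f)-P_{T_n}(f)\ge T_n^{3/4}$
for all $n$.

\section{Conclusion}
The pair correlation formula is the Cauchy integral of the identity in
Theorem \ref{theo:poisson}. Its smooth term and its arithmetic terms
are the two surviving parts, $\ell^2$ and $2F_+F_-$, of one square,
and its diagonal term is half a residue. No contour passes between
zeros of $\zeta$, no double contour integral occurs, and
$\zeta'/\zeta$ is needed only at a fixed distance or more to the right
of the critical line.

\end{document}
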